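# A short proof of the linearized stability theorem for differential repetitive processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altın and Barton proved that a nonlinear differential repetitive process is exponentially stable if and only if its linearization is, and that this happens exactly when the feedthrough matrix $D(t)$ has spectral radius less than one at every time. We derive the full theorem from one elementary inequality: in an exponentially weighted norm, a pass is a small perturbation of multiplication by $D$. Sufficiency is then a one-step contraction, and necessity follows by testing an explicit pulse. The same argument treats the nonlinear and linear processes. It needs neither the spectral theory of operators nor a converse Lyapunov theorem.

## 1. The theorem

Fix $0\le T<\infty$. A *differential repetitive process* is a recursion

$$
\dot x_{k+1}(t)=f(x_{k+1}(t),y_k(t),t),\qquad y_{k+1}(t)=g(x_{k+1}(t),y_k(t),t), \tag{1}
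$$

where $t\in[0,T]$, $k\ge0$, $x_k(t)\in\mathbb R^n$ and $y_k(t)\in\mathbb R^m$. Each step is called a *pass*. The boundary data are a $C^1$ function $y_0$ and the initial states $\xi_k=x_k(0)$, $k\ge1$.

Write $|\cdot|$ for fixed norms on $\mathbb R^n$ and $\mathbb R^m$ and for the induced matrix norms. Put

$$
\|u\|=\sup_{t\in[0,T]}|u(t)|,\qquad [\xi]_\lambda=\sup_{k\ge0}\lambda^{-k}|\xi_{k+1}|\quad(0<\lambda\le1).
$$

We use the assumptions and definitions of Altın and Barton [1].

**Assumptions.**

- $f(0,0,t)=0$ and $g(0,0,t)=0$ for all $t$.
- There are $\delta_0>0$ and a bounded open connected set $X\subset\mathbb R^n$ with the following property. If $u\in C^1$ and $|x(0)|+\|u\|<\delta_0$, then $\dot x=f(x,u,t)$ has a unique solution on $[0,T]$, and it stays in $X$.
- $f$ and $g$ are $C^1$ on $Z=\overline X\times Y\times[0,T]$, where $Y$ is a compact neighbourhood of $0\in\mathbb R^m$.

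The *linearization* of (1) is

$$
\dot x_{k+1}=A(t)x_{k+1}+B(t)y_k,\qquad y_{k+1}=C(t)x_{k+1}+D(t)y_k, \tag{2}
$$

where $A,B,C,D$ are the continuous matrices $\partial_xf,\partial_uf,\partial_xg,\partial_ug$ evaluated at $(0,0,t)$. For (2) one may allow $y_0\in L^\infty$, as in [1]. The proof is unchanged if suprema are then read as essential suprema.

**Definition.** A process is *exponentially stable* if the following three conditions hold.

- **(S1)** For every $\varepsilon>0$ there is $\delta_1\in(0,\varepsilon)$ such that $\|y_0\|+[\xi]_1<\delta_1$ implies $\|y_k\|<\varepsilon$ for all $k$.
- **(S2)** There is $\delta_2>0$ such that $\|y_0\|+[\xi]_1<\delta_2$ and $\xi_k\to0$ imply $\|y_k\|\to0$.
- **(S3)** There are $\delta_3>0$ and continuous increasing functions $K:(0,1)\to[1,\infty)$ and $\gamma:(0,1)\to(0,1)$ such that, for all $\lambda\in(0,1)$ and all $k$,
$$
\|y_0\|+[\xi]_\lambda<\delta_3\quad\Longrightarrow\quad\|y_k\|\le K(\lambda)\gamma(\lambda)^k\bigl(\|y_0\|+[\xi]_\lambda\bigr).
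$$

Stability is *global* if $\delta_2$ and $\delta_3$ can be taken arbitrarily large. Stability *with zero initial states* means that the conditions are required only for $\xi=0$.

With $\rho$ denoting the spectral radius of a matrix, set

$$
\alpha=\max_{t\in[0,T]}\rho(D(t)),\qquad d=\max_{t\in[0,T]}|D(t)|.
$$

**Theorem (Altın–Barton).** *The following are equivalent.*

1. *Process (1) is exponentially stable.*
2. *Process (1) is exponentially stable with zero initial states.*
3. *Process (2) is globally exponentially stable.*
4. *Process (2) is globally exponentially stable with zero initial states.*
5. *$\alpha<1$.*

## 2. Previous work and what is new

For linear time-invariant processes, the criterion $\rho(D)<1$ is classical; see Rogers, Gałkowski and Owens [2]. Spectra of related linear operators were computed in the theory of waveform relaxation, for example by Jiang and Wing [3].

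The theorem above is the main result of [1], and I know of no other proof of the full statement. The proof in [1] has five parts:

- a Lipschitz estimate for the nonlinear pass operator;
- a computation of the spectral radius of the linear pass operator on $L^\infty$, by invertibility and non-surjectivity arguments, from which the linear theory follows;
- an estimate of the difference between the two pass operators;
- a perturbation analysis over blocks of passes, with separate arguments for (S1), (S2) and (S3);
- a converse Lyapunov theorem on a function space, to transfer stability from (1) to (2).

**The contribution of this note is a proof that replaces all five parts by one inequality (Lemma 1) and two short deductions from it.** We never compare solutions of (1) with solutions of (2). Each process is compared directly with multiplication by $D$. Beyond elementary analysis, the argument uses only the formula $\rho(P)=\lim_k|P^k|^{1/k}$ for a finite matrix $P$.

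The individual tools are old. Exponential weights go back to Bielecki [4]. They are standard in proofs of sufficient convergence conditions for waveform relaxation [5] and iterative learning control [6]. Adapting a norm to a spectral radius is the usual method for proving local convergence of an iteration [7]. Concentrated functions are the usual approximate eigenvectors of a multiplication operator.

The point here is that one weighted inequality gives both directions. This works because the two constants that multiply its error term, $M$ in Section 4 and $2$ in Section 5, do not depend on the weight.

## 3. One inequality

From now on, "the process" means either (1) or (2). For $\mu>0$ let

$$
\|u\|_\mu=\sup_{t\in[0,T]}e^{-\mu t}|u(t)|,
$$

and write $Du$ for the function $t\mapsto D(t)u(t)$.

**Lemma 1.** *There is $L\ge1$ with the following property. For every $\varepsilon>0$ there are $\mu,\delta>0$ such that, whenever $\|y_k\|+|\xi_{k+1}|<\delta$, the next pass exists and*

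$$
\|y_{k+1}-Dy_k\|_\mu\le\varepsilon\|y_k\|_\mu+2L|\xi_{k+1}|. \tag{3}
$$

*For process (2) one can take $\delta=\infty$.*

*Proof.* We first find $L\ge1$, independent of $\varepsilon$, and $\delta>0$ such that

$$
|f(x,u,t)|\le L(|x|+|u|),\qquad |g(x,u,t)-D(t)u|\le L|x|+\tfrac{\varepsilon}{2}|u| \tag{4}
$$

for $x\in X$, $|u|<\delta$ and $t\in[0,T]$. For the right-hand sides of (2) this is immediate, with $X=\mathbb R^n$ and $\delta=\infty$.

For (1), the zero solution shows that $0\in X$. Choose $a>0$ such that $X$ and $Y$ contain the closed balls of radius $a$ about $0$. For $|x|,|u|\le a$, the mean value inequality gives

$$
|f(x,u,t)|\le L(|x|+|u|),\qquad |g(x,u,t)-g(0,u,t)|\le L|x|.
$$

After enlarging $L$, these bounds also hold for $x\in X$ with $|x|>a$, since $f$ and $g$ are bounded on $Z$. Uniform continuity of $\partial_ug$ gives a positive $\delta\le\min(a,\delta_0)$ such that $|g(0,u,t)-D(t)u|\le\frac\varepsilon2|u|$ for $|u|<\delta$ and all $t$. This proves (4). The next pass of (1) exists because $\delta\le\delta_0$, and its output is again $C^1$.

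Now take $\mu=\max(2L,\,4L^2/\varepsilon)$. Integrate the state equation, using the first bound in (4) and $e^{-\mu t}\int_0^te^{\mu\tau}\,d\tau\le1/\mu$:

$$
\|x_{k+1}\|_\mu\le|\xi_{k+1}|+\frac L\mu\bigl(\|x_{k+1}\|_\mu+\|y_k\|_\mu\bigr).
$$

Since $L/\mu\le\frac12$, we get $\|x_{k+1}\|_\mu\le2|\xi_{k+1}|+(2L/\mu)\|y_k\|_\mu$. The second bound in (4) now gives (3), because $2L^2/\mu\le\varepsilon/2$. ∎

## 4. Sufficiency: a one-step contraction

**Proposition 2.** *Let $\alpha<q<1$. There are $c\ge1$ and $\eta>0$ such that, if $\|y_0\|+[\xi]_1<\eta$, then all passes exist and*

$$
\|y_k\|\le c\Bigl(q^k\|y_0\|+\sum_{i=1}^kq^{k-i}|\xi_i|\Bigr)\qquad(k\ge0). \tag{5}
$$

*For process (2) one can take $\eta=\infty$.*

*Proof.* Fix $r\in(\alpha,q)$. The sets $\{t:|D(t)^{2^j}|<r^{2^j}\}$ are open in $[0,T]$, increase with $j$, and cover $[0,T]$. By compactness there is $N\ge1$ with $|D(t)^N|\le r^N$ for all $t$.

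Put $M=\max_{0\le j<N}(d/r)^j$. Take $\mu,\delta$ from Lemma 1 with $\varepsilon=(q-r)/M$, and define the norm

$$
V(u)=\max_{0\le j<N}r^{-j}\|D^ju\|_\mu .
$$

Then $\|u\|_\mu\le V(u)\le M\|u\|_\mu$. Also $V(Du)\le rV(u)$, because $r^{-N}\|D^Nu\|_\mu\le\|u\|_\mu$. So whenever $\|y_k\|+|\xi_{k+1}|<\delta$, inequality (3) gives

$$
V(y_{k+1})\le V(Dy_k)+M\|y_{k+1}-Dy_k\|_\mu\le qV(y_k)+2LM|\xi_{k+1}|. \tag{6}
$$

Set $c=2LMe^{\mu T}$ and $\eta=\delta\big/\bigl(1+\frac c{1-q}\bigr)$. Suppose that (6) holds at every index below $k$, which is vacuous for $k=0$. Iterating it and using $e^{-\mu T}\|u\|\le V(u)\le M\|u\|$ gives (5) at index $k$. Consequently

$$
\|y_k\|+|\xi_{k+1}|\le\Bigl(1+\frac c{1-q}\Bigr)\bigl(\|y_0\|+[\xi]_1\bigr)<\delta .
$$

Thus the next pass exists and (6) holds at index $k$. Induction completes the proof. ∎

## 5. Necessity: a pulse

**Proposition 3.** *Let $K\ge1$ and $0<\gamma<1$. Suppose that, with $\xi=0$, the bound $\|y_k\|\le K\gamma^k\|y_0\|$ holds for all $k$ and all smooth $y_0$ with $\|y_0\|$ sufficiently small. Then*

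$$
|D(s)^k|\le K\gamma^k\qquad(s\in[0,T],\ k\ge0).
$$

*In particular, $\alpha\le\gamma$.*

*Proof.* Fix $s\in[0,T]$, a unit vector $v\in\mathbb R^m$ and $\varepsilon>0$. Take $\mu,\delta$ from Lemma 1. Run the process with $\xi=0$ and

$$
y_0(t)=\frac{h\,v}{\cosh(\mu(t-s))},
$$

where $h>0$ is so small that the hypothesis applies and $Kh<\delta$. Since $\cosh\theta\ge\max(1,\frac12e^{-\theta})$, we have

$$
y_0(s)=hv,\qquad\|y_0\|=h,\qquad\|y_0\|_\mu\le2he^{-\mu s}.
$$

Every $y_k$ is continuous and satisfies $\|y_k\|\le Kh<\delta$, so (3) applies at every pass. The errors $E_k=\|y_k-D^ky_0\|_\mu$ therefore satisfy $E_0=0$ and

$$
E_{k+1}\le dE_k+\varepsilon\|y_k\|_\mu\le(d+\varepsilon)E_k+\varepsilon d^k\|y_0\|_\mu .
$$

By induction, $E_k\le\bigl((d+\varepsilon)^k-d^k\bigr)\|y_0\|_\mu$. Evaluating at $t=s$ gives

$$
|D(s)^kv|\le\frac{|y_k(s)|+e^{\mu s}E_k}{h}\le K\gamma^k+2\bigl((d+\varepsilon)^k-d^k\bigr).
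$$

The two outer expressions contain neither $h$ nor $\mu$. Let $\varepsilon\to0$ with $k$ fixed, and maximize over $v$, to get $|D(s)^k|\le K\gamma^k$. Taking $k$th roots and letting $k\to\infty$ gives $\rho(D(s))\le\gamma$. ∎

## 6. Proof of the theorem

The implications $1\Rightarrow2$ and $3\Rightarrow4$ are trivial. The implications $2\Rightarrow5$ and $4\Rightarrow5$ follow from Proposition 3, applied to (S3) with $\lambda=\frac12$.

For $5\Rightarrow1$ and $5\Rightarrow3$, choose $\alpha<q<p<1$ and apply Proposition 2. Take $\delta_2=\delta_3=\eta$, which is infinite for process (2). All three conditions can be read off from (5).

**(S1)** The right side of (5) is at most $\frac c{1-q}\bigl(\|y_0\|+[\xi]_1\bigr)$.

**(S2)** If $\xi_k\to0$, then $\sum_{j=0}^{k-1}q^j|\xi_{k-j}|\to0$ by dominated convergence. Hence $\|y_k\|\to0$.

**(S3)** Let $\beta=\max(p,\lambda)$. Then $[\xi]_1\le[\xi]_\lambda$ and $|\xi_i|\le\beta^{i-1}[\xi]_\lambda$, and

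$$
\sum_{i=1}^kq^{k-i}\beta^{i-1}=\frac{\beta^k-q^k}{\beta-q}\le\frac{\beta^k}{p-q}.
$$

So $\|y_0\|+[\xi]_\lambda<\eta$ implies

$$
\|y_k\|\le\frac c{p-q}\,\max(p,\lambda)^k\bigl(\|y_0\|+[\xi]_\lambda\bigr). \tag{7}
$$

This gives (S3) with the continuous, strictly increasing functions $K(\lambda)=(1+\lambda)c/(p-q)$ and $\gamma(\lambda)=p+(1-p)\lambda$. ∎

## 7. By-products

**The exact rate.** Suppose $\alpha<1$. By Propositions 2 and 3, $\alpha$ is the infimum of the exponential decay rates with zero initial states, for the nonlinear process as well as the linear one. The infimum need not be attained. If $\alpha>0$ and some $D(s)$ has a nontrivial Jordan block at an eigenvalue of modulus $\alpha$, Proposition 3 excludes $\gamma=\alpha$.

**Uniform constants.** In (7), $p$ is any number in $(\alpha,1)$, and the prefactor does not depend on $\lambda$. The prefactors constructed in [1] tend to infinity as $\lambda\to1$.

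**General linear processes.** For (2) we used only the continuity of $A,B,C,D$. The argument therefore also proves the theorem of [1] for arbitrary linear processes with continuous coefficients.

## References

[1] B. Altın and K. Barton, Exponential stability of nonlinear differential repetitive processes with applications to iterative learning control, *Automatica* 81 (2017); arXiv:1701.05665.

[2] E. Rogers, K. Gałkowski and D. H. Owens, *Control Systems Theory and Applications for Linear Repetitive Processes*, Lecture Notes in Control and Information Sciences 349, Springer, 2007.

[3] Y.-L. Jiang and O. Wing, On the spectra of waveform relaxation operators for circuit equations, *IEICE Trans. Fundamentals* E81-A (1998), 685–689.

[4] A. Bielecki, Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires, *Bull. Acad. Polon. Sci. Cl. III* 4 (1956), 261–264.

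[5] E. Lelarasmee, A. E. Ruehli and A. L. Sangiovanni-Vincentelli, The waveform relaxation method for time-domain analysis of large scale integrated circuits, *IEEE Trans. Computer-Aided Design of Integrated Circuits and Systems* 1 (1982), 131–145.

[6] S. Arimoto, S. Kawamura and F. Miyazaki, Bettering operation of robots by learning, *J. Robotic Systems* 1 (1984), 123–140.

[7] J. M. Ortega and W. C. Rheinboldt, *Iterative Solution of Nonlinear Equations in Several Variables*, Academic Press, 1970.
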